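\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\begin{document}

\title{Knots in minimal trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every two-bridge knot occurs in the unique minimal tree of some finite subset of the unit sphere, and four vertices of order 3 suffice. Not every knot occurs: on any convex surface of class $C^2$ the bridge number is bounded. On the other hand, one strictly convex surface with a sharp edge yields all knots. The measure of the set of $k$-tuples on the sphere with a knotted minimal tree lies between two decaying exponentials. These results answer questions of G.~Kuperberg and M.~Freedman.
\end{abstract}

\maketitle

\section{Introduction}

Problem 5.17 in Kirby's list \cite{Ki}, due to Freedman, asks whether a shortest tree joining finitely many points of the unit sphere $S^2=\partial B^3$ must lie in a properly imbedded disk in $B^3$. K.~Kuperberg \cite{Ku} showed that it need not, by constructing a knotted minimal tree with six vertices of order 3. Her paper ends with several questions. W.~Kuperberg asks how few vertices of order 3 a knotted minimal tree can have. G.~Kuperberg notes that knotting occurs on thin ellipsoids, and asks whether every knot can be obtained on some convex surface. Freedman asks for the measure of the set of $k$-tuples in $S^2$ with an unknotted minimal tree.

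The following is shown here.
\begin{enumerate}
\item Every two-bridge knot occurs in the unique minimal tree of a finite subset of $S^2$, with only four vertices of order 3 (Theorem~\ref{twobridge}).
\item Every knot occurs on the strictly convex surface $100|z|=1-x^2-y^2$. Every knot also occurs on a smooth surface of positive curvature that depends on the knot (Theorem~\ref{lens}).
\item The knots that occur on $S^2$, or on any given convex surface of class $C^2$, have bounded bridge number (Theorem~\ref{bounded}). So (1) cannot be extended to all knots, and the smooth surface in (2) must depend on the knot.
\item For large $k$, the $k$-tuples in $S^2$ with a knotted minimal tree make up a proportion between $\alpha^k$ and $\beta^k$, where $0<\alpha<\beta<1$ (Theorem~\ref{measure}).
\end{enumerate}

As in \cite{Ku}, the example on $S^2$ is built from six points and an arc, and the arc is replaced by a fine sequence of points at the end. The six points are placed differently. They form two triples, each of which is joined to one end of the arc. This remains the shortest connection however the arc winds through a certain sphere with four holes, and the winding produces the two-bridge knots.

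The bound in (3) comes from treating a minimal tree as an electrical network. We show that short edges cannot by themselves steer the tree steeply away from a smooth surface, and that without steep edges one part of the tree cannot pass below another.

\section{Preliminaries and notation}

The length of a set $E\subset{\mathbb R}^3$ is denoted by $|E|$, and the number of elements of a set $Z$ by $\#Z$. Let $A$ be a compact set with finitely many components. A {\em minimal graph\/} for $A$ is a shortest finite union of segments $G$ such that $A\cup G$ is connected. If $A$ is finite, then $G$ is a {\em minimal tree\/} $T(A)$ and the points of $A$ are its {\em terminals}.

We use the following standard facts \cite{GP,Ku,PS}. A minimal graph exists and lies in the convex hull of $A$. It becomes a tree when each component of $A$ is collapsed to a point. The points of $A\cap G$ count as vertices. Every other vertex, called a {\em Steiner point}, has order 3, with angles $\frac{2\pi}{3}$. The closures of the components of $G\setminus A$ are the {\em full components}. If all angles of a triangle are less than $\frac{2\pi}{3}$, then its vertices have a unique minimal tree, a simple triod, of length
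\begin{equation}\label{triod}
\sqrt{p^2+q^2-2pq\cos(\psi+\pi/3)},
\end{equation}
where $p$ and $q$ are two sides enclosing the angle $\psi$.

For a finite set $Z$ and a compact set $M$ put
$$\mu(Z,M)=\min_{x\in M}|T(Z\cup\{x\})|.$$
Let $M$ be a continuum and $Y$ a finite set disjoint from it. The length of a minimal graph for $M\cup Y$ is the least value of $\sum_Z\mu(Z,M)$ over the partitions of $Y$ into blocks $Z$. Every minimal graph is a union of trees realizing this least value.

A continuum of finite length is arcwise connected, and by Go\l\k ab's theorem length is lower semicontinuous on continua in the Hausdorff metric \cite[Chapter 3]{Fa}. We will combine this with the following remark.

\smallskip
\noindent $(*)$ {\em If $G$ is a minimal graph for $A$ and $K\supset A$ is a continuum of finite length, then $|K\setminus A|\geq|G|$. Equality holds only if $K$ is the union of $A$ and a minimal graph.}
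\smallskip

\noindent To see this, join the components of $A$ one at a time by arcs in $K$ and straighten the edges of the resulting forest. In the case of equality the edges were already straight. The rest of $K\setminus A$ is then open in $K$ and has length zero, so it is empty.

Let $T$ be a polygonal tree with terminal set $X$. Regard an oriented edge $e$ as a vector. Its {\em split\/} $Z_e$ is the set of terminals on the side to which $e$ points. For $\varphi:X\to{\mathbb R}^3$ write $\varphi(Z)=\sum_{y\in Z}\varphi(y)$. If $\varphi(X)=0$, then
\begin{equation}\label{maxwell}
\sum_{y\in X}\langle\varphi(y),y\rangle=\sum_e\langle\varphi(Z_e),e\rangle .
\end{equation}
So the left side is at most $|T|$ whenever $|\varphi(Z_e)|\leq1$ for all $e$.

Now let $T^*$ be a tree joining $X$ whose vertices outside $X$ have order 3 and angles $\frac{2\pi}{3}$. Its {\em force\/} $\varphi(y)$ at a vertex $y$ is the sum of the unit vectors of the edges directed into $y$. The force vanishes outside $X$, and $\varphi(Z_e)=e/|e|$ for each edge of $T^*$. Thus \eqref{maxwell} gives Maxwell's formula $|T^*|=\sum\langle\varphi(y),y\rangle$; see \cite{GP}.

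\begin{lemma}\label{forces}
Let $\varphi$ be the force of $T^*$ and let $T$ be a minimal tree for $X$. Suppose that $|\varphi(Z)|<1$ for every split $Z$ of $T$ that is not a split of $T^*$. Then $T=T^*$.
\end{lemma}

\begin{proof}
By \eqref{maxwell}, $|T^*|\leq|T|$, so equality holds. Hence each edge of $T$ has the split and the direction of an edge of $T^*$. In either tree, different edges have different splits. Keeping the directions and one terminal fixed, give each edge of $T^*$ the length of the edge of $T$ with the same split, or length zero if there is none. No terminal moves, since the difference of two terminals is the sum of the edges separating them. If some Steiner points moved, one of them would have two neighbors that did not move. This is impossible, because that point is the intersection of two fixed non-parallel lines. So the trees have the same splits and the same edge vectors, and they coincide.
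\end{proof}

A {\em convex surface\/} is the boundary $S$ of a compact convex set $B\subset{\mathbb R}^3$ with nonempty interior. Let $\gamma\subset B$ be a piecewise smooth arc with endpoints on $S$. Its {\em closure\/} is the knot obtained by prolonging both ends, along rays from an interior point of $B$, to a large sphere and joining them there by an arc. A minimal tree for $X\subset S$ {\em carries\/} a knot if that knot is the closure of the arc between some two terminals.

For $S=S^2$, the tree is {\em unknotted\/} if it lies in a tame properly imbedded disk in $B^3$. Such a tree carries only the trivial knot, since every closure can be drawn in the radial extension of the disk. For the knot theory used below see \cite{BZ}.

\section{Replacing arcs by points}

The next lemma identifies the minimal tree exactly when arcs are replaced by finite sets. For straight segments in place of arcs, results of this kind are due to Ivanov, Mel'nikova and Tuzhilin \cite{IT,IMT}. Terminals on plane curves are studied in \cite{RTW}.

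\begin{lemma}\label{discrete}
Let $A$ be a disjoint union of finitely many points and smooth arcs with nowhere vanishing curvature. Suppose that
\begin{enumerate}
\item $A$ has a unique minimal graph $G$,
\item each point of $G\cap A$ is an isolated point of $A$ or an endpoint of an arc, and lies on only one edge of $G$,
\item an edge starting at an endpoint of an arc makes an angle greater than $\frac{2\pi}{3}$ with the arc, and an acute angle with its curvature vector.
\end{enumerate}
Divide each arc into $n$ parts of equal length. Let $X_n$ consist of the endpoints of these parts and the isolated points of $A$. Then for large $n$ the only minimal tree for $X_n$ is the union $T_n^*$ of $G$ and the inscribed polygons.
\end{lemma}

\begin{proof}
Let $H$ be the topological tree $A\cup G$, and let $\varphi$ be the force of $T_n^*$. Suppose that the conclusion fails. By Lemma~\ref{forces}, for infinitely many $n$ there is a minimal tree $T_n$ with an edge whose split $Z$ is not a split of $T_n^*$ and satisfies $|\varphi(Z)|\geq1$.

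The midpoint of this edge divides $T_n$ into two subtrees. Along a subsequence they converge to continua $K'$ and $K''$ with a common point $z$. Since $|T_n|\leq|T_n^*|\leq|H|$, we have $|K'|+|K''|\leq|H|$. By $(*)$, $K'\cup K''=H$ and $|K'\cap K''|=0$. Two subcontinua of a tree have connected intersection, so $K'\cap K''=\{z\}$.

Let $V$ be a small connected open neighborhood of $z$ in $H$. Each component of $H\setminus V$ is at a positive distance from $K'$ or from $K''$. Hence, for large $n$, its terminals are all in $Z$ or all outside $Z$. If $z$ is not on an arc of $A$, this makes $Z$ a split of $T_n^*$, a contradiction.

So $z$ is on an arc. The edges of $T_n^*$ corresponding to the parts of $H$ that meet $V$ form a path, with consecutive unit directions $t_1,\dots,t_k$. At most one of these edges belongs to $G$. For small $V$ and large $n$, the differences $t_{i+1}-t_i$ along the polygon are almost positive multiples of the curvature vector at $z$, and the sum of their norms is small. By (3), the difference at the edge of $G$, if there is one, has norm bounded by a constant less than 1 and makes a uniformly acute angle with that vector. Thus all the differences have pairwise positive inner products, and the sum of their norms is less than 1.

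Add to $Z$ the Steiner points in those components of $H\setminus V$ whose terminals are in $Z$. The forces along edges with both ends in this set cancel, so
$$\pm\varphi(Z)=s_1-s_2+\dots\pm s_j$$
for a subsequence $s_1,\dots,s_j$ of $t_1,\dots,t_k$. Here $j\geq2$, because $Z$ is not a split of $T_n^*$. Put $\Delta_p=s_{p+1}-s_p$. If $j$ is even, then $|\varphi(Z)|\leq\sum|\Delta_p|<1$. If $j$ is odd, then $\pm\varphi(Z)=s_1+\Delta_2+\Delta_4+\dots+\Delta_{j-1}$. Using $|\Delta_q|^2=-2\langle s_q,\Delta_q\rangle$, we get
$$|\varphi(Z)|^2=1-2\sum_{p<q,\ p\ {\rm odd},\ q\ {\rm even}}\langle\Delta_p,\Delta_q\rangle<1 .$$
Both cases contradict the choice of $Z$.
\end{proof}

A smooth arc on a surface of positive curvature has nowhere vanishing curvature. Note also that for large $n$ the passage from $H$ to $T_n^*$ does not change the knot type of the closure of an arc joining two ends of $H$.

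\section{Some special graphs}

Let $w=\sqrt{3/5}$ and $l=\sqrt{4/5}$, and put
$$a_1=(w,0,\sqrt{2/5}),\qquad b_1=(-w,0,\sqrt{2/5}),\qquad m=\tfrac12(a_1+b_1).$$
In this section and the next, changing a subscript 1 to 2 means applying the rotation $(x,y,z)\mapsto(y,x,-z)$. Let $Y=\{a_1,b_1,a_2,b_2\}\subset S^2$. We have $|a_i-b_i|=\sqrt3\,l$, and the other four distances in $Y$ equal $\sqrt{14/5}>\sqrt3\,l$. For $r\geq l$ let
$$W_i(r)=\{x\in S^2:\ |x-a_i|<r\ \text{ or }\ |x-b_i|<r\},$$
$$\Omega(r)=S^2\setminus(W_1(r)\cup W_2(r)).$$
For $r=l$ the four caps have angular radius $\rho$ with $\cos2\rho=-\frac7{25}$. Since
$$\langle a_1,a_2\rangle=-\tfrac25<-\tfrac7{25}<-\tfrac15=\langle a_1,b_1\rangle,$$
the sets $W_1(r)$ and $W_2(r)$ are open disks with disjoint closures for $r$ close to $l$.

\begin{lemma}\label{mixed}
If $Z\subset Y$ contains points with both subscripts, then $\mu(Z,\Omega(l))>l\,\#Z$.
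\end{lemma}

\begin{proof}
Let $G$ be a minimal graph for $\Omega(l)\cup Y$. Each point of $Y$ is at distance exactly $l$ from $\Omega(l)$. Deleting an edge cuts off a part containing a point of $Y$, and this part can be reattached at cost $l$. So no edge is longer than $l$, and no edge joins two points of $Y$.

Suppose that a full component has a Steiner point. At most one of its ends is in $\Omega(l)$, so some Steiner point $s$ is adjacent to two points of $Y$. These are at least $\sqrt3\,l$ apart, so both edges have length $l$. Delete the three edges at $s$ and reattach the two parts that are cut off, at cost $2l$. This shortens $G$, which is impossible.

Thus every minimal graph consists of four segments of length $l$, and segments from points with different subscripts are disjoint. If $\mu(Z,\Omega(l))\leq l\,\#Z$, then a tree realizing this number, together with segments from the other points of $Y$, would be a minimal graph of a different form.
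\end{proof}

Let $c_1$ be the point of $S^2$ with $y>0$ at distance $r$ from both $a_1$ and $b_1$. It lies in the plane $x=0$. Put $Y_i=\{a_i,b_i,c_i\}$ and $L=|T(Y_1)|$. Write the unit vector from $c_1$ towards $m$ as
$$\nu=e\cos\theta-c_1\sin\theta,\qquad 0\leq\theta\leq\tfrac\pi2,$$
where $e$ is a unit tangent vector at $c_1$ in the plane $x=0$.

\begin{lemma}\label{radius}
There are an $r>l$, as close to $l$ as we wish, and a $\kappa>0$ such that, with $\Omega=\Omega(r)$,
\begin{enumerate}
\item $T(Y_1)$ is a simple triod, $L<2r<|b_1-c_2|$, and $\frac\pi3<\theta<\frac\pi2$,
\item $\mu(\{a_i,b_i\},\Omega)=L$ for $i=1,2$,
\item $\mu(Z,\Omega)\geq\frac L2\#Z+\kappa$ for every other nonempty $Z\subset Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r=l$ we have $c_1=(0,1,3)/\sqrt{10}$ and $\nu=(0,-1,-1)/\sqrt2$. Then $\sin\theta=2/\sqrt5>\sqrt3/2$ and $|b_1-c_2|>2l$, and the angle $a_1c_1b_1$ is $\frac{2\pi}3$. This angle decreases as $r$ grows, and (1) follows.

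For $x\in\Omega$, the map that fixes $a_1,b_1$ and sends $x$ to $c_1$ does not increase distances. By Kirszbraun's theorem \cite{Kz} it extends to such a map of ${\mathbb R}^3$. Hence $|T(\{a_1,b_1,x\})|\geq L$. Since $c_1\in\Omega$, this proves (2).

For the sets in (3) and $r$ close to $l$ we have $\mu(Z,\Omega)\geq r\,\#Z>\frac L2\#Z$. This is clear for single points, and otherwise it follows from Lemma~\ref{mixed} and $\Omega\subset\Omega(l)$.
\end{proof}

Fix such an $r$, write $W_i=W_i(r)$, and let $\zeta=\sin(\theta-\frac\pi6)$. Since $\zeta+\cos\theta=\sin(\theta+\frac\pi6)<1$, we can fix $\lambda>1$ with
\begin{equation}\label{lambda}
\zeta<1-\lambda\cos\theta .
\end{equation}
For a small $\epsilon>0$ let $D_1=\{x\in S^2:|x-c_1|\leq\lambda\epsilon\}$. Follow the great circle from $c_1$ in the direction $e$. Let $d_1$ be its first point at distance $\epsilon$ from $c_1$, and let $I_1$ be the arc that continues from $d_1$ to $\partial D_1$. Put
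$$Q=\big(\Omega\setminus(D_1\cup D_2)\big)\cup\partial D_1\cup\partial D_2 .$$
The complement of $Q$ in $S^2$ consists of four open disks, namely the interiors of the $D_i$ and the sets $W_i\setminus D_i$.

We now construct a tree $F_1$ with ends $a_1,b_1,c_1,d_1$. As $\epsilon\to0$, the angles of the triangle $mc_1d_1$ tend to $0$, $\theta$ and $\pi-\theta$. All of these are less than $\frac{2\pi}3$, so $T(\{m,c_1,d_1\})$ is a simple triod. Its center $s$ is within $O(\epsilon)$ of $c_1$. Shorten the edge $[s,m]$ by $w/\sqrt3$ at $m$ and join the new endpoint to $a_1$ and $b_1$. This is possible because $|c_1-m|>w/\sqrt3$. The resulting tree $F_1$ has two vertices of order 3, with angles $\frac{2\pi}3$. Since $L=\sqrt3\,w+|c_1-m|$, formula \eqref{triod} gives
\begin{equation}\label{F}
|F_1|=\sqrt3\,w+|T(\{m,c_1,d_1\})|=L+\zeta\epsilon+O(\epsilon^2).
\end{equation}
The direction from $s$ to $m$ tends to $\nu$. Hence the angle at $d_1$ between $[d_1,s]$ and $I_1$ tends to
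\begin{equation}\label{angle}
\theta+\tfrac\pi3>\tfrac{2\pi}3 .
\end{equation}

\begin{lemma}\label{model}
For every sufficiently small $\epsilon$ there is a neighborhood $U$ of $Q$ in $S^2$ with the following property. If $M$ is a continuum and
$$I_1\cup I_2\subset M\subset U\cup I_1\cup I_2,$$
then $F_1\cup F_2$ is the only minimal graph for $M\cup Y_1\cup Y_2$.
\end{lemma}

\begin{proof}
Let $P=Q\cup I_1\cup I_2$. Every point of $P$ is within $\lambda\epsilon$ of $\Omega$. We prove two statements.
\begin{enumerate}
\item[(a)] $F_1$ is the only minimal tree for $Y_1\cup\{d_1\}$, and $|T(Y_1\cup\{x\})|>|F_1|$ for every other $x\in P$.
\item[(b)] Every partition of $Y_1\cup Y_2$ other than $\{Y_1,Y_2\}$ has $\sum_Z\mu(Z,P)>2|F_1|$.
\end{enumerate}
The set $Q$ is compact and misses $d_1$ and $d_2$, so these strict inequalities survive when $Q$ is replaced by a small neighborhood. The lemma then follows by symmetry.

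{\em Proof of\/} (a). Let $T$ be a minimal tree for $Y_1\cup\{x\}$, where $x\in P$. Suppose that an edge divides the terminals into two pairs and separates $a_1$ from $b_1$. Then $T$ contains disjoint paths from $\{a_1,b_1\}$ to $c_1$ and to $x$, so $|T|\geq2r-\lambda\epsilon>|F_1|$. We may therefore assume that there is no such edge. Then \eqref{maxwell} bounds $|T|$ from below for any four unit vectors $\varphi(y)$ with sum zero and $|\varphi(a_1)+\varphi(b_1)|=1$.

If $x=d_1$, then $T=F_1$ by Lemma~\ref{forces}. If $x$ is another point of $I_1$, use the force of $F_1$, assigning $\varphi(d_1)$ to $x$. By \eqref{angle},
$$|T|\geq|F_1|+\langle\varphi(d_1),x-d_1\rangle>|F_1|.$$

For the remaining points of $P$ we have $t=|x-c_1|\geq\lambda\epsilon$. First let $t$ be small, and let $\psi$ be the angle between $\nu$ and $x-c_1$. Then
$$\theta-O(t)\leq\psi\leq\pi-\theta+O(t)<\tfrac{2\pi}3 .$$
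Take for $\varphi(a_1),\varphi(b_1)$ the forces of $T(Y_1)$, whose sum is $\nu$. In the plane spanned by $\nu$ and $x-c_1$, let $\varphi(x)$ and $\varphi(c_1)$ be the two unit vectors at angle $\frac{2\pi}3$ from $\nu$, with $\varphi(x)$ on the side of $x-c_1$. We obtain
$$|T|\geq L+\langle\varphi(x),x-c_1\rangle=L+t\sin(\psi-\tfrac\pi6)\geq L+t(\zeta-O(t)).$$
Since $\lambda>1$, this exceeds \eqref{F} for $\lambda\epsilon\leq t\leq t_0$, where $t_0>0$ does not depend on $\epsilon$.

Finally, the points of $P$ with $t\geq t_0$ lie in a fixed compact set disjoint from the unique minimal tree $T(Y_1)$. On this set $|T|-L$ has a positive minimum, so again $|T|>|F_1|$ for small $\epsilon$.

{\em Proof of\/} (b). We use Lemma~\ref{radius}. If the partition induced on $Y$ is not $\{a_1,b_1\},\{a_2,b_2\}$, the sum is at least $2L+\kappa-4\lambda\epsilon$. Suppose that it is this partition. If $c_2$ shares a block with $b_1$, or $c_1$ with $b_2$, the sum is at least $|b_1-c_2|+L-\lambda\epsilon$. If $\{c_1,c_2\}$ is a block, the sum is at least $2L-2\lambda\epsilon+|c_1-c_2|$. All these bounds exceed $2|F_1|$ for small $\epsilon$.

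In the remaining partitions each $Y_i$ is either a block or is divided into $\{a_i,b_i\}$ and $\{c_i\}$. In view of (a), it suffices to show that
$$\mu(\{a_1,b_1\},P)+\mu(\{c_1\},P)>|F_1|.$$
The second term is $\epsilon$. For $x\in\Omega\cup D_2$ we have $|T(\{a_1,b_1,x\})|\geq L$. For $x\in D_1$ the force of $T(Y_1)$ gives
$$|T(\{a_1,b_1,x\})|\geq L-\langle\nu,x-c_1\rangle\geq L-\lambda\epsilon\cos\theta-O(\epsilon^2).$$
The required inequality now follows from \eqref{lambda} and \eqref{F}.
\end{proof}

\section{Two-bridge knots on the sphere}

\begin{thm}\label{twobridge}
For every two-bridge knot $K$ there is a finite set $X\subset S^2$ whose minimal tree is unique, has exactly four vertices of order $3$, and carries $K$.
\end{thm}

\begin{proof}
Fix $\epsilon$ and $U$ as in Lemma~\ref{model}. Let $\beta_i$ be the arc of $F_i$ from $a_i$ to $d_i$. The last two edges of $\beta_1$ span the plane $x=0$, and the first is transverse to it. So some linear function increases strictly along $\beta_1$, and $\beta_1$ is unknotted in $B^3$. The same holds for $\beta_2$. The disk $z=0$ separates the two arcs, so they form a trivial tangle.

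A two-bridge knot is the union of a trivial two-string tangle in $B^3$ and one outside $B^3$. Each outer string joins the two inner strings, and either inner string can be reversed by an orientation-preserving homeomorphism of the inner tangle. We may therefore assume that the inner tangle is $\beta_1\cup\beta_2$ and that the outer strings join $d_1$ to $d_2$ and $a_1$ to $a_2$. Push the outer strings onto disjoint arcs of $S^2$, and call the first arc $M$. Then $M$ misses $a_1$ and $a_2$, and $K$ is the closure of $\beta_1\cup M\cup\beta_2$. This closure is not changed by an isotopy of $M$ in $S^2\setminus\{a_1,a_2\}$ that fixes its ends.

Choose a closed disk $E_i\subset W_i\setminus D_i$ whose interior contains $a_i$ and all points of $W_i\setminus D_i$ that are not in $U$. The disks $D_1,D_2,E_1,E_2$ are disjoint, and their complement lies in $U$. Expand very small disks about $d_1,d_2,a_1,a_2$ onto these four disks by an isotopy fixing the four points. In this way $M$ becomes a smooth arc that misses $E_1$ and $E_2$ and meets $D_i$ exactly in $I_i$.

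By Lemma~\ref{model}, $F_1\cup F_2$ is the only minimal graph for $A=M\cup Y_1\cup Y_2$. By \eqref{angle}, its edge at $d_i$ makes an angle greater than $\frac{2\pi}3$ with $M$. This edge points into the ball, so it makes an acute angle with the curvature vector $-d_i$ of $I_i$. Lemma~\ref{discrete} gives the set $X$.
\end{proof}

\section{A surface carrying every knot}

Let $\Sigma$ be the strictly convex surface $100|z|=1-x^2-y^2$. It has an upper and a lower face, both of positive curvature, which meet along the unit circle. We call this circle the {\em rim}. The use of a thin body follows G.~Kuperberg's remark in \cite{Ku}. The sharp rim makes room for any number of crossings.

\begin{thm}\label{lens}
For every knot $K$ there is a finite set $X\subset\Sigma$ whose minimal tree is unique and is a polygonal arc with closure $K$. The set $X$ also lies on a smooth convex surface of positive curvature.
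\end{thm}

\begin{proof}
Draw a diagram of $K$ on $\Sigma$. Small disks about the crossings can be joined by thin bands, transverse to the diagram, into one disk. Move this disk onto the upper face. Then slide each crossing along its under-strand until it reaches the rim, and delete a short piece of the diagram away from the rim. We get a curve with two ends, smooth off the rim, that meets the rim in finitely many points and has no other multiple points.

At each of these points $p$ use coordinates $(t\xi,t\eta)$ in the $xy$-plane, centered at $p$, with $\xi$ tangent to the rim and $\eta$ directed inward. Here $t>0$ is a small scale. We may assume that near $p$ the strand which changes faces lies over $\eta=2|\xi|$, with one half on each face. If $p$ comes from a crossing, we may also assume that the over-strand lies on the upper face over $\eta=|\xi|$.

Let $\chi$ be a smooth even convex function equal to 1 for $|\xi|\leq\frac12$ and to $|\xi|$ for $|\xi|\geq\frac32$. Replace $\eta=|\xi|$ by $\eta=\chi(\xi)$. Replace $\eta=2|\xi|$ by $\eta=2\chi(\xi)$, omitting the part with $|\xi|<\frac1{25}$. Keep every strand on its face. The result is a union $A$ of disjoint smooth arcs $A_0,\dots,A_k$ that miss the rim.

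Let $G$ consist of the $k$ chords across the gaps. Each chord is a piece of a strand pushed into the body, beneath the over-strand if there is one. So the arc $A\cup G$ has closure $K$.

The chords have horizontal extent $\frac{2t}{25}$ and vertical extent $\frac{2t}{25}+O(t^2)$. They have a common length $\ell$, and $4\ell<t/2$ for small $t$. At the end of a chord the arc is almost horizontal, and its curvature vector is almost vertical and points into the body. The two angles in Lemma~\ref{discrete}(3) thus tend to $\frac{3\pi}4$ and $\frac\pi4$.

It remains to check that $G$ is the only minimal graph. The graphs of $\chi$ and $2\chi$ are at distance at least $1/\sqrt2$. Hence, for small $t$, two points on different arcs are at least $t/2$ apart, unless both lie over the segment $|\xi|\leq\frac12$, $\eta=2$ at the same point $p$. In that case, projection onto the chord shows that their distance is at least $\ell$, with equality only for the ends of the chord.

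Consider a full component of a minimal graph with $j\geq3$ ends. Its ends lie on different arcs. Walk around it, passing each edge twice. Of any two consecutive steps from one end to the next, at least one is longer than $4\ell$. So the component is longer than $j\ell$. The numbers $j-1$ add up to $k$ over all full components. Hence the total length is at least $k\ell$, with equality only for $G$. Lemma~\ref{discrete} gives the set $X$.

For the last assertion, replace $|z|$ in the equation of $\Sigma$ by a smooth convex function that equals $|z|$ outside a very short interval about 0 and has positive second derivative inside it.
\end{proof}

\section{Trees with short edges}

In this section $T$ is a minimal tree for an arbitrary finite set in ${\mathbb R}^3$. The letter $C$ stands for absolute constants.

\begin{lemma}\label{exchange}
If $p,q\in T$, then every segment that lies in an edge and on the arc from $p$ to $q$ has length at most $|p-q|$. A ball of radius $R$ contains at most $(1+4R/r)^3$ non-overlapping segments of length $r$, each lying in an edge.
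\end{lemma}

\begin{proof}
The segment can be exchanged for $[p,q]$, which proves the first statement. It follows that the midpoints of the segments in the second statement are at least $r/2$ apart. Now compare volumes.
\end{proof}

Take a point $y\in T$ and a direction along an edge at $y$. The corresponding {\em branch}, with {\em root\/} $y$, is the union of the arcs that leave $y$ in this direction and have no terminal in their interior. Its {\em height\/} is the length of the shortest such arc that ends at a terminal. Branches are {\em separate\/} if no two of them share a segment. Let $N=300000$.

Cherkashin, Prozorov and Teplitskaya \cite{CPT} bound the number of edges near the center of a ball that contains no terminals. We need a variant in which the ball may contain terminals.

\begin{lemma}\label{crowd}
Among $N$ separate branches with roots in a ball of radius $t$, one has height at most $10t$. Consequently, for $r\leq R$, at most $C(R/r)^3$ separate branches of height at least $r$ have their roots in a ball of radius $R$.
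\end{lemma}

\begin{proof}
Suppose that all heights exceed $10t$. Put $t_k=0.9^kt$, so that $\sum_{k\geq0}t_k=10t$. The given branches form generation 0. If the first edge of a branch of generation $k$ is shorter than $t_k$, it ends at a Steiner point, and we put the two branches beyond that point in generation $k+1$. Each other branch of generation $k$ starts with a segment of length $t_k$ inside the concentric ball of radius $11t$. By Lemma~\ref{exchange} there are at most $45^3/0.729^k$ of these. So the sizes $n_k$ of the generations satisfy
$$\frac{n_{k+1}}{2^{k+1}}\geq\frac{n_k}{2^k}-\frac{45^3}{1.458^k}.$$
Since $45^3\sum_{k\geq0}1.458^{-k}<N$, no generation is empty. This is impossible in a finite tree. For the second statement, cover the ball by balls of radius $r/11$.
\end{proof}

A continuous function on a tree is {\em harmonic\/} if it is affine on each edge and its outgoing derivatives add up to zero at each Steiner point. The second condition also holds for the restriction of any $C^1$ function on ${\mathbb R}^3$, because the three directions add up to zero. A harmonic function is determined by arbitrary values at the terminals and obeys the maximum principle. Primes denote derivatives with respect to arc length.

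\begin{lemma}\label{green}
Suppose that all terminals of $T$ have order $1$ and all edges have length at most $\delta$. Let $u$ be harmonic, equal to $1$ at a terminal $x$ and to $0$ at the other terminals. Then $\int_Tu\leq C\delta$.
\end{lemma}

\begin{proof}
Orient $T$ away from $x$, and let $s(y)$ be the distance in $T$ from $x$ to $y$. The current $i=-u'$ is positive and constant on each edge, and it divides additively at Steiner points. Let $i_z$ be the current entering the terminal $z\neq x$. Off the vertices put $R=u/i$.

The current does not increase along an oriented path. So $R(y)$ is at most the height of the forward branch at $y$. Following the smaller current at each Steiner point, we also find $u(y)\leq i(y)\delta(1+\frac12+\frac14+\cdots)$, that is, $R\leq2\delta$. Since $u'/u=-1/R$, it follows that $u\leq e^{-s/(2\delta)}$.

Let $I(\rho)=\sum_{s(z)>\rho}i_z$. We claim that
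\begin{equation}\label{tail}
I(\rho)\leq C\rho^{-1}e^{-\rho/(4\delta)}.
\end{equation}
Put $v=ue^{\rho/(4\delta)}$, so that $v\leq1$ where $s\geq\rho/2$. Call a point $y$ that is not a vertex {\em good\/} if
$$\rho/2\leq s(y)\leq\rho\quad\text{and}\quad v(y)\leq(10R(y)/\rho)^5 .$$
Every path from $x$ of length greater than $\rho$ contains a good point. Otherwise we would have $(v^{1/5})'=-v^{1/5}/(5R)<-2/\rho$ for $\rho/2\leq s\leq\rho$, and $v^{1/5}$ would drop by more than 1.

Choose a good point on the path to each terminal counted in $I(\rho)$, and discard those that lie beyond another chosen point. The forward branches at the remaining points $y$ are separate, and
$$I(\rho)\leq\sum_y i(y)=e^{-\rho/(4\delta)}\sum_y\frac{v(y)}{R(y)}.$$
All these points are within $\rho$ of $x$. By Lemma~\ref{crowd}, at most $C$ of them have $R\geq\rho$, and each contributes at most $1/\rho$ to the last sum. For $j\geq0$, at most $C8^j$ of them have $2^{-j-1}\rho\leq R<2^{-j}\rho$, and each contributes at most $10^5\,16^{-j}/\rho$. Summing over $j$ proves \eqref{tail}.

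The function $\frac12|y-x|^2$ has second derivative 1 on every edge, and it vanishes at $x$ together with its derivative. Integrating by parts twice gives
$$\int_Tu=\frac12\sum_zi_z|z-x|^2\leq\frac12\sum_zi_zs(z)^2=\int_0^\infty\rho I(\rho)\,d\rho\leq C\delta .$$
\end{proof}

\begin{coro}\label{slope}
Let $T$ be as in Lemma~\ref{green}. Let $f$ be a function on ${\mathbb R}^3$ whose gradient is $\Lambda$-Lipschitz, and let $h$ be the harmonic function equal to $f$ at the terminals. Then $|f'-h'|\leq C\Lambda\delta$ on $T$.
\end{coro}

\begin{proof}
Let $v=f-h$. A point $y$ inside an edge divides $T$ into two trees $T_\pm$, each minimal for its own ends. Let $u_\pm$ be the functions of Lemma~\ref{green} on $T_\pm$ that equal 1 at $y$, and let $i_\pm>0$ be their currents at $y$. Denote by $\partial_\pm$ the derivative at $y$ into $T_\pm$. Integration by parts gives
$$|\partial_\pm v+i_\pm v(y)|=\Big|\int_{T_\pm}u_\pm v''\Big|\leq C\Lambda\delta .$$
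We may assume that $v(y)\geq0$. Then both $\partial_+v$ and $\partial_-v=-\partial_+v$ are at most $C\Lambda\delta$.
\end{proof}

\section{A bound on the bridge number}

Let $S=\partial B$ be a convex surface of class $C^2$, scaled to have diameter at most 1. Place the origin inside $B$, and put
$$g(x)=\inf\{t>0:x\in tB\},\qquad f=1-g^2 .$$
Then $g(x)\geq|x|$. The function $f$ is concave, nonnegative on $B$ and zero on $S$. Since $g^2$ is homogeneous of degree 2 and is $C^2$ off the origin, the gradient of $f$ is $\Lambda$-Lipschitz for some $\Lambda$. The same $\Lambda$ serves for all positions of the origin in a small ball, so we may assume that the tree under consideration misses the origin.

Let $\sigma=1/(12N)$. Fix $\delta\leq\frac12$, depending only on $S$, so that the bound in Corollary~\ref{slope} is at most $\sigma/4$.

Let $T$ be a minimal tree for a finite subset of $S$, and let $\gamma$ be its arc between two terminals. At a Steiner point on $\gamma$, the third edge starts a {\em side branch}. An edge of $\gamma$ is {\em flat\/} if its length is at most $\delta$, and $|f'|\leq\sigma$ on the edge and on the side branches at its ends. A point $p$ is {\em below\/} $q$ if $p=tq$ with $0<t<1$.

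\begin{lemma}\label{below}
If $p,q\in\gamma$ and $p$ is below $q$, then among the first $N$ edges of $\gamma$ from $p$ in the direction of $q$ there is one that is not flat.
\end{lemma}

\begin{proof}
Suppose not, and follow $\gamma$ from $p$ in that direction. Either we meet a terminal within $N$ segments, or we pass $N$ Steiner points. In the second case their side branches are separate and have roots within $N\delta$ of $p$, so Lemma~\ref{crowd} applies. In both cases $p$ is joined to a terminal by an arc of length at most $11N\delta$ on which $|f'|\leq\sigma$. Hence $f(p)<\delta$ and $g(p)>\frac12$. With $d=|p-q|$ this gives
$$f(p)\geq f(p)-f(q)\geq g(q)-g(p)\geq d .$$

Repeat the argument, now stopping also at $q$. By Lemma~\ref{exchange}, the segments traversed have length at most $d$. So $p$ is joined to $q$ or to a terminal by an arc of length at most $11Nd$ on which $|f'|\leq\sigma$. Along this arc $f$ changes by less than $d$, a contradiction.
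\end{proof}

\begin{thm}\label{bounded}
For every convex surface $S$ of class $C^2$ there is a number $b(S)$ such that every knot carried by a minimal tree for a finite subset of $S$ has bridge number at most $b(S)$. In particular, infinitely many knots are carried by no minimal tree for a finite subset of $S^2$.
\end{thm}

\begin{proof}
In this proof ``bounded'' means bounded in terms of $S$ alone. Call an edge {\em long\/} if it is longer than $\delta$. By Lemma~\ref{exchange}, $T$ has at most $(1+4/\delta)^3$ long edges.

Remove the middle of each long edge, leaving two stubs of length $\delta/3$, and cut what is left at the terminals. Each piece is a minimal tree for its own ends. On each piece let $h$ be the harmonic function equal to $f$ at the ends. Then $h\geq0$, and $|f'-h'|\leq\sigma/4$ by Corollary~\ref{slope}.

Mark the ends of $\gamma$, the ends of its long edges, and those of its Steiner points whose side branch contains a long edge. The number of marks is bounded. Consider the subarc between two consecutive marks, and suppose that it is not a long edge. Between its first and last terminals it runs through full components without long edges. There $h=0$, and all its edges are flat. The rest of the subarc consists of at most two arcs, each lying in one piece. Let $\alpha$ be one of them.

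At a vertex inside $\alpha$, the side branch has no long edge, so $h$ vanishes at all its ends other than the root. Thus $h$ does not increase along this branch, and $|h'|$ is greatest on its first edge. That greatest value equals the drop of $h'$ along $\alpha$ at the vertex. In particular $h$ is concave on $\alpha$. So $\alpha$ consists of three consecutive parts, possibly empty, on which
$$h'>\sigma/4,\qquad |h'|\leq\sigma/4,\qquad h'<-\sigma/4 .$$
On the first and the third part $f$ is monotone. On the side branches at the inner vertices of the second part we have $|h'|\leq\sigma/2$. Hence all edges of the second part are flat, except perhaps the first and the last.

We have divided $\gamma$ into a bounded number of arcs, each of which is a single edge, an arc on which $f$ is monotone, or a union of flat edges. From each arc of the last kind, split off $N$ edges at both ends, or all edges if there are too few. By Lemma~\ref{below}, no point of what remains is below a point of $\gamma$. Call these remaining arcs {\em free}. Since $f$ is concave, an edge is the union of at most two arcs on which $f$ is monotone. Thus $\gamma$ consists of a bounded number of free arcs and arcs on which $g$ is monotone.

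Form the closure of $\gamma$ with two radial segments and an arc on the surface $g=3$. The radial strips from the free arcs out to the surface $g=2$ are imbedded and pairwise disjoint, and they meet the knot only in the free arcs. Push each free arc across its strip. The knot now consists of a bounded number of arcs on which $g$ is weakly monotone. After a small perturbation, $g$ has a bounded number of local maxima on it. The level sets of $g$ are the level spheres of a standard height function on $S^3$, so this number bounds the bridge number.
\end{proof}

\begin{coro}\label{short}
There is a $\delta_0>0$ such that a minimal tree for a finite set $X\subset S^2$ is unknotted if none of its edges is longer than $\delta_0$.
\end{coro}

\begin{proof}
Take for $\delta_0$ the constant $\delta$ for the sphere, with the scaling undone. By Corollary~\ref{slope} with $h=0$, every edge of every arc between terminals is flat. Any two points of the tree lie on such an arc. By Lemma~\ref{below}, radial projection maps the tree homeomorphically onto a tree $T'\subset S^2$.

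Take a regular neighborhood of $T'$ and push its boundary in until it touches each point of $X$. This gives a disk $D\supset T'$ with $T'\cap\partial D=X$. Transfer $g$ from the tree to $T'$, and extend it to a piecewise smooth function $D\to(0,1]$ that equals 1 exactly on $\partial D$. The radial graph of this function is a properly imbedded disk containing the tree.
\end{proof}

\section{The measure of the knotted configurations}

Give $S^2$ its uniform probability measure and $(S^2)^k$ the product measure.

\begin{thm}\label{measure}
There are constants $0<\alpha<\beta<1$ such that for all large $k$,
\begin{enumerate}
\item outside a set of $k$-tuples of measure at most $\beta^k$, every minimal tree is unknotted,
\item on a set of $k$-tuples of measure at least $\alpha^k$, every minimal tree is knotted.
\end{enumerate}
\end{thm}

\begin{proof}
Cover $S^2$ by $j$ congruent caps of diameter at most $\delta_0/2$, each of measure $c>0$. Outside a set of measure at most $j(1-c)^k$, the $k$-tuple $X$ meets every cap. Since $S^2$ is connected, any two points of such an $X$ are joined by a chain in $X$ with steps at most $\delta_0$. Every edge of a minimal tree then separates two terminals at distance at most $\delta_0$. Lemma~\ref{exchange} and Corollary~\ref{short} give (1).

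For (2), let $X^*$ be the set given by Theorem~\ref{twobridge} for the trefoil, and let $T^*$ be its minimal tree. For a small $\eta>0$, let $X$ consist of one point within $\eta$ of each point of $X^*$, and any number of further points within $\eta$ of $b_1$. Let $T$ be a minimal tree for $X$. We claim that $T$ tends to $T^*$ in the Hausdorff metric as $\eta\to0$, uniformly in $X$.

Let $V$ and $V'$ be the closed balls about $b_1$ of radii $\eta$ and $\sqrt\eta$. The nearest-point projection onto $V$ is 1-Lipschitz, and outside $V'$ it multiplies lengths by at most $\sqrt\eta$. The projection of $T$, the tree $T^*$, and $\#X^*$ segments of length at most $\eta$ together form a connected set containing $X$. Hence
$$|T|\leq|T\cap V'|+\sqrt\eta\,|T\setminus V'|+|T^*|+\eta\,\#X^*,$$
and so $|T\setminus V'|\leq|T^*|+O(\sqrt\eta)$. Now collapse $V'$ to $b_1$ and move every other point by $\sqrt\eta$ towards $b_1$. This map is 1-Lipschitz, and it takes $T$ to a continuum of length at most $|T^*|+O(\sqrt\eta)$. By Go\l\k ab's theorem and $(*)$, every limit of these continua is $T^*$. This proves the claim.

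Add to $T^*$ the outside arc that closes its path from $a_1$ to $a_2$. A regular neighborhood of this graph is a solid torus whose core is a trefoil. Fix $\eta$ small. Then the closure of the corresponding arc of $T$ lies in this solid torus with winding number one. By Seifert's formula for satellites \cite{BZ}, its Alexander polynomial is divisible by that of the trefoil. So $T$ is knotted. For $k\geq\#X^*$, the $k$-tuples of this form have measure at least $(\eta^2/4)^k$.
\end{proof}

The following questions are not settled here.

\begin{enumerate}
\item Does a minimal tree for a finite subset of $S^2$ ever carry a knot of bridge number 3? The constant obtained in Theorem~\ref{bounded} is very large.
\item Theorem~\ref{twobridge} lowers the upper bound in W.~Kuperberg's question from six to four. Is four the minimum?
\item Does every strictly convex surface contain a finite set with a knotted minimal tree? This is the remaining part of G.~Kuperberg's question.
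\end{enumerate}

\end{document}
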